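\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}{Theorem}

\newcommand{\nz}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cz}{\mathbb C}
\newcommand{\ff}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\ten}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Dyadic rectangles and OH]
{Dyadic rectangles, the operator space OH and the logarithm in the
little Grothendieck inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Junge's theorem that OH embeds
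completely isomorphically in the predual of a von Neumann algebra
with QWEP and that the projection constant of OH$_n$ has order
$\sqrt{n/(1+\ln n)}$. We obtain
\[
 \frac1{11}\sqrt{\frac{n}{1+\ln n}}\ \le\ \lambda_{cb}(OH_n)\ \le\
 3\sqrt{\frac{n}{1+\ln n}}\ .
\]
The upper estimate comes from an explicit map: a vector is written
into rectangular matrices of all dyadic shapes, and is recovered by
averaging over the shapes. The same map gives the positive
sesquilinear forms for which the little Grothendieck inequality fails
by a logarithm. The embedding and the lower estimate, the latter due
to Pisier and Shlyakhtenko, follow from a Schur test and a fourth
moment computation for $2\times2$ matrices.
\end{abstract}
\maketitle

{\bf Contents:}
\begin{enumerate}
 \item[0.] Introduction and notation.
 \item[1.] Preliminaries.
 \item[2.] Rectangular matrices and a projection onto OH$_n$.
 \item[3.] The Schur test and dyadic decompositions.
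 \item[4.] Independent $2\times 2$ matrices and the embedding of OH.
 \item[5.] The logarithmic inequality for maps of rank $n$.
 \item[6.] Complementation.
\end{enumerate}

\setcounter{section}{-1}
\section{Introduction and notation}

Two classical facts tie Hilbert space to the spaces $L_1$ and $C(K)$.
Gaussian variables span a copy of $\ell_2$ in $L_1$. And by
Grothendieck's little inequality \cite{G}, a bounded positive
sesquilinear form on $C(K)$ is dominated by a multiple of the scalar
product of $L_2(\mu)$, for some probability measure $\mu$. For
operator spaces the place of $\ell_2$ is taken by Pisier's space OH
\cite{P1}. Junge \cite{J1} proved that the first fact survives in this
setting, whereas the second fails by a logarithmic factor. The purpose
of this paper is to derive both results from a few matrix
computations.

We begin with the statement about forms. A sesquilinear form $B$ on
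$\B(H)$ is regarded as a linear functional on
$\overline{\B(H)}\ten\B(H)$. It is \emph{integral} if its norm
$\|B\|_I$ with respect to the minimal tensor norm is finite. It is
\emph{jointly completely bounded} (jcb) if
\[
 \|B\|_{jcb}=\sup\big\|[B(a_{ij},b_{kl})]_{(i,k),(j,l)}\big\|_{M_{r^2}}
 <\infty ,
\]
where $r\in\nz$ and $[a_{ij}]$, $[b_{kl}]$ run through the unit ball of
$M_r(\B(H))$. For positive $B$ we say that $\tilde B$ \emph{majorizes}
$B$, and write $B\le\tilde B$, if $B(x,x)\le|\tilde B(x,x)|$ for all
$x$. The following is Theorem 1 of \cite{J1}, with an explicit
constant. (The forms are called integral in the statement there; jcb is
meant.)

\begin{thm}\label{forms}
Let $H$ be infinite dimensional. For every $n$ there is a positive jcb
form $B_n$ of rank $n$ on $\B(H)$ such that $B_n\le\tilde B$ implies
\[
 (1+\ln n)\,\|B_n\|_{jcb}\ \le\ 9\,\|\tilde B\|_I .
\]
Moreover, there is a positive jcb form on $\B(H)$ which no integral
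form majorizes.
\end{thm}

Behind this theorem stands the projection constant $\lambda_{cb}(OH_n)$.
This is the infimum of $\|P\|_{cb}$ over the projections $P$ of $\B(H)$
onto a completely isometric copy of $OH_n$.

\begin{thm}\label{proj}
For every $n$,
\[
 \frac1{11}\sqrt{\frac{n}{1+\ln n}}\ \le\ \lambda_{cb}(OH_n)\ \le\
 3\sqrt{\frac{n}{1+\ln n}}\ .
\]
\end{thm}

The constants in \cite{J1} are $1/108$ and $288\sqrt2\,\pi$. The order
of the lower estimate is due to Pisier and Shlyakhtenko
\cite[Corollary 3.7]{PS}. They deduce it from their Grothendieck theorem
for operator spaces, for which other proofs were found in \cite{HM2,RV}.
Junge obtains the upper estimate by trace duality from a lower bound
for the completely $1$-summing norm of the identity of $OH_n$. That
bound needs the embedding of OH in a predual, the QWEP property, local
reflexivity, and a norm calculation in a quotient of a sum of four
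spaces. Junge and Xu \cite{JX} later simplified the calculation within a
theory of completely $1$-summing maps and Orlicz norms.

Here we simply write down a factorization of the identity of $OH_n$.
Suppose that $n=2^L$. A vector $\xi\in\cz^n$ can be arranged as a
$2^j\times2^{L-j}$ matrix $\xi^{(j)}$ for each $j=0,\dots,L$. We use
the maps
\begin{equation}\label{idea}
 \xi\longmapsto(\xi^{(0)},\dots,\xi^{(L)}),\qquad
 (z_0,\dots,z_L)\longmapsto\frac{z_0+\dots+z_L}{L+1},
\end{equation}
where in the second formula each matrix is read as a vector again.
Rectangles of different shapes turn out to be almost orthogonal for the
norm of OH, and so the average gains a factor $\sqrt{L+1}$. This is the
logarithm. The argument occupies section 2 and is independent of the
later sections. To our knowledge the construction \eqref{idea} is new.

We turn to the embedding. Recall that a $C^*$-algebra is QWEP if it is a
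quotient of a $C^*$-algebra with the weak expectation property. Every
hyperfinite von Neumann algebra is QWEP.

\begin{thm}\label{emb}
OH is $5$-completely isomorphic to a subspace of $\M_*$, where $\M$ is
an infinite tensor product of $2\times2$ matrix algebras. In particular
$\M$ is hyperfinite and QWEP.
\end{thm}

The proof in \cite{J1} uses free products. Pisier \cite{P3} shortened it
by means of complex interpolation and Shlyakhtenko's generalized
circular systems \cite{S}. A hyperfinite algebra first appears in
\cite{J2}. Haagerup and Musat \cite{HM1} gave a proof with the CAR
algebra and the constant $\sqrt2$, which is better than ours. It starts
from the representation of OH as a subspace of a quotient of the sum
$R\oplus C$ of the row and column spaces.

Two of our ingredients come from this work. The dyadic norm of
section 1 is a discrete form of the $J$-method. That real interpolation
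between $C$ and $R$ gives OH is a result of Xu, see
\cite[section 3]{X}. We prove the two inequalities we need directly, by
a geometric series (Lemma \ref{sum}) and by the Schur test (Lemma
\ref{dec}). Secondly, Lemma \ref{lift} and its proof by truncation are
those of Haagerup and Musat \cite{HM1}. We carry them out for commuting
copies of a matrix unit, so that neither anticommutation relations nor
quasi-free states are needed. The same lemmas give the logarithmic
little Grothendieck inequality of \cite{PS}, without any appeal to a
Grothendieck theorem.

\begin{thm}\label{log}
Let $u:\B(H)\to OH_n$ be completely bounded. Every finite family
$(x_k)$ in $\B(H)$ satisfies
\[
 \Big(\sum_k\|u(x_k)\|^2\Big)^{1/2}\ \le\ 11\sqrt{1+\ln n}\ \|u\|_{cb}\,
 \Big\|\sum_k x_k\ten\bar x_k\Big\|^{1/2}.
\]
\end{thm}

Section 1 lists the facts about OH which we take for granted. Apart
from these, Theorems \ref{forms}--\ref{log} use only the spectral
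theorem and Wittstock's extension theorem. Theorem \ref{forms} and the
upper estimate in Theorem \ref{proj} are proved in section 2. Section 3
contains the dyadic decomposition, and section 4 the proof of Theorem
\ref{emb}. Theorem \ref{log} and the lower estimate follow in section 5.
Junge's embedding theorem \cite[Theorem 3]{J1} contains the further
assertion that an auxiliary space $G$ is completely complemented in a
QWEP predual. We have no use for $G$, but section 6 supplies a short
proof of this assertion too. The characterization of the weak
expectation property in \cite[Theorem 6]{J1} is a separate application,
which we do not discuss.

\section{Preliminaries}

Our reference for operator spaces is \cite{P2}. Scalar products are
antilinear in the first variable. For a finite family $x=(x_k)$ in
$\B(H)$ put
\[
 \|x\|_c=\Big\|\sum_k x_k^*x_k\Big\|^{1/2},\quad
 \|x\|_r=\Big\|\sum_k x_kx_k^*\Big\|^{1/2},\quad
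 \|x\|_{oh}=\Big\|\sum_k x_k\ten\bar x_k\Big\|^{1/2}.
\]
The operator $\sum_k a_k\ten b_k$ is the product of the row
$(a_k\ten1)$ and the column $(1\ten b_k)$, and also of the row
$(1\ten b_k)$ and the column $(a_k\ten1)$. Hence
\begin{equation}\label{rc}
 \Big\|\sum_k a_k\ten b_k\Big\|\le
 \min\{\|a\|_r\|b\|_c,\ \|a\|_c\|b\|_r\}.
\end{equation}
If $H\ten_2\bar H$ is identified with the Hilbert--Schmidt class $S_2$,
then $\sum_k x_k\ten\bar x_k$ becomes the map
$\Phi_x(a)=\sum_k x_kax_k^*$. Thus
\begin{equation}\label{phi}
 \|x\|_{oh}^2=\|\Phi_x:S_2\to S_2\| .
\end{equation}

We use the following basic facts from \cite{P1}, see also
\cite[chapter 7]{P2}. The space OH is $\ell_2$, with unit vector basis
$(e_k)$ and with the operator space structure
\[
 \Big\|\sum_k x_k\ten e_k\Big\|_{\B(H)\ten_{\min}OH}=\|x\|_{oh}.
\]
The span of $e_1,\dots,e_n$ is denoted by $OH_n$. The map
$e_k^*\mapsto e_k$ is a complete isometry of $OH^*$ onto $OH$.
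Consequently the map $w:OH_n\to\B(H)$, $w(e_k)=x_k$, has
\begin{equation}\label{dual}
 \|w\|_{cb}=\|x\|_{oh}.
\end{equation}
Finally, we have Haagerup's Cauchy--Schwarz inequality
$\|\sum_k\bar a_k\ten b_k\|\le\|a\|_{oh}\|b\|_{oh}$. It shows that for
$u:\B(H)\to OH_n$ the form $B(a,b)=(u(a),u(b))$ satisfies
\begin{equation}\label{jcb}
 \|B\|_{jcb}=\|u\|_{cb}^2 .
\end{equation}
Indeed, write $(id\ten u)(X)=\sum_k X_k\ten e_k$ for $X\in M_r(\B(H))$.
The matrix in the definition of $\|B\|_{jcb}$ which belongs to a pair
$X,Y$ is $\sum_k\bar X_k\ten Y_k$. Cauchy--Schwarz gives ``$\le$'' in
\eqref{jcb}, and the choice $X=Y$ gives ``$\ge$''.

One weighted norm will be used throughout. Let $\Lambda=\zz\times\nz$,
and put $t_\al=2^j$ for $\al=(j,k)\in\Lambda$. For a family
$y=(y_\al)=(y_{jk})$ in $\B(H)$ we define
\[
 \col(y)=\Big\|\sum_\al t_\al\,y_\al^*y_\al\Big\|^{1/2},\qquad
 \row(y)=\Big\|\sum_\al t_\al^{-1}\,y_\al y_\al^*\Big\|^{1/2},
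\]
and $\tn y=\max\{\col(y),\row(y)\}$. For infinite families we take the
supremum over finite subfamilies. The $j$-th layer $y_j=(y_{jk})_k$
satisfies
\begin{equation}\label{decay}
 \min\{\|y_j\|_c,\|y_j\|_r\}\le 2^{-|j|/2}\,\tn y .
\end{equation}

\section{Rectangular matrices and a projection onto OH$_n$}

The first lemma says that distant layers hardly interact in OH.

\begin{lemma}\label{sum}
Let $y$ be finitely supported and $x_k=\sum_j y_{jk}$. Then
\[
 \|x\|_{oh}\le(1+\sqrt2)\sqrt{\col(y)\row(y)} .
\]
\end{lemma}

\begin{proof}[\bf Proof:]
We have $\sum_k x_k\ten\bar x_k=\sum_{l\in\zz}D_l$ with
$D_l=\sum_{j,k}y_{jk}\ten\bar y_{j+l,k}$. For either choice of sign,
\[
 D_l=2^{\pm l/2}\sum_{j,k}\big(2^{\pm j/2}y_{jk}\big)\ten
 \big(2^{\mp(j+l)/2}\,\bar y_{j+l,k}\big).
\]
So \eqref{rc} gives $\|D_l\|\le2^{-|l|/2}\col(y)\row(y)$. It remains to
note that $\sum_l2^{-|l|/2}=(1+\sqrt2)^2$.
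\end{proof}

Fix $n$. Let $L\ge0$ be the least integer with $2^L\ge n$, and let
$m=2^{L+1}-1$. Divide the rows of an $m\times m$ matrix into sets
$I_0,\dots,I_L$ with $|I_j|=2^j$, and the columns into sets
$J_0,\dots,J_L$ with $|J_j|=2^{L-j}$. In each rectangle $I_j\times J_j$
choose $n$ different positions, and let $\eps_{j1},\dots,\eps_{jn}$ be
the corresponding matrix units. We define $x_1,\dots,x_n\in M_m$ and
$v:M_m\to OH_n$ by
\[
 x_k=\sum_{j=0}^L\eps_{jk},\qquad
 v(z)=\frac1{L+1}\sum_{k=1}^n\sum_{j=0}^L\tr(\eps_{jk}^*z)\,e_k .
\]
Clearly $v(x_k)=e_k$.

\begin{prop}\label{rect}
\begin{enumerate}
\item[i)] $\|\sum_k\theta_k\,x_k\ten\bar x_k\|\le\sqrt n$ for all
scalars $\theta_k$ of modulus one.
\item[ii)] $\|v\|_{cb}\le 3\,n^{1/4}(1+\ln n)^{-1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}[\bf Proof:]
The matrix in i) is the direct sum, over the pairs $(j,l)$, of the
blocks $\sum_k\theta_k\,\eps_{jk}\ten\bar\eps_{lk}$. Each block has $n$
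entries of modulus one and no other nonzero entries. Its
Hilbert--Schmidt norm is therefore $\sqrt n$.

For ii) let $Z\in M_r\ten M_m$ be a contraction, and let $y_{jk}\in M_r$
be its entry at the position of $\eps_{jk}$. Every column and every row
of $Z$ is a contraction. The $j$-th rectangle has $2^{L-j}$ columns and
$2^j$ rows, and so
\[
 \sum_k y_{jk}^*y_{jk}\le2^{L-j},\qquad \sum_k y_{jk}y_{jk}^*\le2^j .
\]
Hence $\col(y)^2\le(L+1)2^L$ and $\row(y)^2\le L+1$. By Lemma \ref{sum},
\[
 \|(id\ten v)(Z)\|\le\frac{1+\sqrt2}{L+1}\,\big((L+1)2^{L/2}\big)^{1/2}
 =\frac{(1+\sqrt2)\,2^{L/4}}{\sqrt{L+1}} .
\]
Finally $2^L<2n$, $L\ge\ln n$ and $2^{1/4}(1+\sqrt2)<3$.
\end{proof}

\begin{proof}[\bf Proof of the upper estimate in Theorem \ref{proj}:]
By \eqref{dual} and i), the map $w:OH_n\to M_m$, $w(e_k)=x_k$, has
$\|w\|_{cb}\le n^{1/4}$. If $OH_n\subset\B(H)$, Wittstock's theorem
extends $w$ to $\tilde w:\B(H)\to M_m$ with the same cb-norm. Then
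$P=v\tilde w$ is a projection onto $OH_n$, and ii) gives
$\|P\|_{cb}\le3\sqrt{n/(1+\ln n)}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{forms}:]
Regard $M_m$ as a corner of $\B(H)$, and let $u$ be the compression to
this corner followed by $v$. The form $B_n(a,b)=(u(a),u(b))$ is positive
and has rank $n$. By \eqref{jcb} and ii),
\[
 (1+\ln n)\|B_n\|_{jcb}\le9\sqrt n .
\]
Let $B_n\le\tilde B$, and choose $\theta_k$ of modulus one with
$\theta_k\tilde B(x_k,x_k)\ge0$. Then i) yields
\[
 n=\sum_k B_n(x_k,x_k)\le\sum_k\theta_k\tilde B(x_k,x_k)
 \le\sqrt n\,\|\tilde B\|_I .
\]
The two inequalities prove the first assertion. For the second, choose
$n_i$ with $\ln n_i\ge i^3$ and put
$B=\sum_i i^{-2}B_{n_i}/\|B_{n_i}\|_{jcb}$. This form is positive and
jcb. If $B\le\tilde B$, then the first assertion, applied to the $i$-th
summand, gives $\|\tilde B\|_I\ge i/9$ for every $i$.
\end{proof}

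\section{The Schur test and dyadic decompositions}

Lemma \ref{sum} has a converse. We choose weights as in the Schur test
and cut the operators along the diagonals which these weights define.

\begin{lemma}\label{dec}
Let $x=(x_k)$ be a finite family in $\B(H)$ with $\|x\|_{oh}<1$. There
is a family $y$ in $\B(H)$ such that $\tn y\le\sqrt2$ and
$x_k=\sum_{j\in\zz}y_{jk}$ in norm. If $\dim H<\infty$, then $y$ is
finitely supported.
\end{lemma}

\begin{proof}[\bf Proof:]
Suppose first that $H$ is separable, and fix a positive injective
$h\in S_2$. By \eqref{phi}, the map
$(a,b)\mapsto(\Phi_x^*(b),\Phi_x(a))$ on $S_2\oplus S_2$ has norm less
than one. It also preserves positivity. The Neumann series therefore
provides $a,b\ge h$ with $a=h+\Phi_x^*(b)$ and $b=h+\Phi_x(a)$. In
particular $a$ and $b$ are injective, and
\[
 \sum_k x_k^*bx_k\le a,\qquad \sum_k x_kax_k^*\le b .
\]
For $i\in\zz$ let $p_i$ and $q_i$ be the spectral projections of $a$ and
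$b$ for the interval $[2^i,2^{i+1})$. Then $\sum_ip_i=\sum_iq_i=1$. Put
\[
 y_{jk}=\sum_i q_{i+j}\,x_k\,p_i .
\]
The summands have orthogonal ranges and orthogonal supports, so the sum
converges strongly. Since $\sum_l2^lq_l\le b$, we get
\[
 \sum_{j,k}2^jy_{jk}^*y_{jk}
 =\sum_i2^{-i}p_i\sum_kx_k^*\Big(\sum_j2^{i+j}q_{i+j}\Big)x_k\,p_i
 \le\sum_i2^{-i}p_iap_i\le2 .
\]
In the same way, $\sum_i2^ip_i\le a$ gives
\[
 \sum_{j,k}2^{-j}y_{jk}y_{jk}^*
 =\sum_l2^{-l}q_l\sum_kx_k\Big(\sum_j2^{l-j}p_{l-j}\Big)x_k^*\,q_l
 \le\sum_l2^{-l}q_lbq_l\le2 .
\]
By \eqref{decay} the series $\sum_jy_{jk}$ converges in norm. Its sum
has the same blocks $q_l(\,\cdot\,)p_i$ as $x_k$, and so equals $x_k$.
If $\dim H<\infty$, only finitely many $p_i$ and $q_i$ are nonzero.

An arbitrary $H$ is an orthogonal sum of separable subspaces which
reduce all the $x_k$. We then take the direct sum of the families
obtained on these subspaces.
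\end{proof}

\section{Independent $2\times2$ matrices and the embedding of OH}

Let $\N$ be a von Neumann algebra with a normal state $\varphi$, and let
$(\ga_\al)_{\al\in\Lambda}$ be elements of $\N$ such that
\begin{equation}\label{sys}
 \varphi(\ga_\al^*\ga_\beta)=\delta_{\al\beta}\,t_\al,\qquad
 \varphi(\ga_\al^*z)=t_\al^2\,\varphi(z\ga_\al^*)\quad(z\in\N).
\end{equation}
Then also $\varphi(\ga_\beta\ga_\al^*)=\delta_{\al\beta}\,t_\al^{-1}$.
We write $E=id\ten\varphi$, and define the coefficients of
$T\in\B(H)\ten\N$ by
\[
 \hat T(\al)=t_\al^{-1}E\big((1\ten\ga_\al^*)T\big)
 =t_\al E\big(T(1\ten\ga_\al^*)\big).
\]
A finite sum $\sum_\al y_\al\ten\ga_\al$ has the coefficients $y_\al$.
The two formulas for $\hat T$ lead to two Bessel inequalities.

\begin{lemma}\label{bessel}
$\col(\hat T)^2\le\|E(T^*T)\|$ and $\row(\hat T)^2\le\|E(TT^*)\|$. In
particular $\tn{\hat T}\le\|T\|$.
\end{lemma}

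\begin{proof}[\bf Proof:]
Let $F\subset\Lambda$ be finite and
$S=\sum_{\al\in F}\hat T(\al)\ten\ga_\al$. Then
\begin{align*}
 E(S^*T)&=E(S^*S)=\sum_{\al\in F}t_\al\,\hat T(\al)^*\hat T(\al),\\
 E(TS^*)&=E(SS^*)=\sum_{\al\in F}t_\al^{-1}\,\hat T(\al)\hat T(\al)^* .
\end{align*}
Now expand $E((T-S)^*(T-S))\ge0$ and $E((T-S)(T-S)^*)\ge0$.
\end{proof}

Our model for \eqref{sys} is the infinite tensor product
$(\M,\varphi)=\bar\bigotimes_{\al\in\Lambda}(M_2,\tr(d_\al\,\cdot))$,
where
\[
 d_\al=\frac1{t_\al+t_\al^{-1}}
 \begin{pmatrix}t_\al^{-1}&0\\0&t_\al\end{pmatrix},\qquad
 \ga_\al=(t_\al+t_\al^{-1})^{1/2}\begin{pmatrix}0&1\\0&0\end{pmatrix},
\]
and $\ga_\al$ is placed in the factor with index $\al$. For finite
$F\subset\Lambda$ let $\M_F$ be the matrix algebra generated by the
factors with index in $F$. On $\M_F$ the state $\varphi$ has the density
$d=\bigotimes_{\al\in F}d_\al$, and
\begin{equation}\label{comm}
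 \ga_\al^*\,d^{1/2}=t_\al^{-1}\,d^{1/2}\ga_\al^*\qquad(\al\in F).
\end{equation}
This gives the second identity of \eqref{sys} on each $\M_F$ with
$\al\in F$, and then on $\M$ by normality. The first identity is
immediate. Note also that the coefficients of any $T\in\B(H)\ten\M_F$
vanish outside $F$.

The next lemma is the Khintchine inequality of \cite{HM1} for this
model.

\begin{lemma}\label{lift}
Let $y$ be a family in $\B(H)$ supported in a finite set $F$. Then
\[
 \inf\big\{\|T\|\ :\ T\in\B(H)\ten\M_F,\ \hat T=y\big\}\le\sqrt2\,\tn y .
\]
\end{lemma}

\begin{proof}[\bf Proof:]
Fix $F$, and let $\kappa$ be the best constant in place of $\sqrt2$. It
is finite, because $Y=\sum_\al y_\al\ten\ga_\al$ has the coefficients
$y$. Assume that $\tn y\le1$. The densities are diagonal, so a word in
the $\ga$'s and $\ga^*$'s has expectation zero unless each $\ga_\al$
occurs as often as $\ga_\al^*$. Therefore
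\[
 \varphi(\ga_\al^*\ga_\beta\ga_{\al'}^*\ga_{\beta'})
 =\delta_{\al\beta}\,\delta_{\al'\beta'}\,t_\al t_{\al'}
 +\delta_{\al\beta'}\,\delta_{\beta\al'}\,t_\al t_\beta^{-1}.
\]
(If all four indices agree, both sides equal $t_\al^2+1$.) It follows
that
\[
 E\big((Y^*Y)^2\big)=\Big(\sum_\al t_\al y_\al^*y_\al\Big)^2
 +\sum_\al t_\al\,y_\al^*\Big(\sum_\beta t_\beta^{-1}y_\beta y_\beta^*\Big)y_\al
 \le2 .
\]
The same computation for $y_\al^*$, $\ga_\al^*$ and $t_\al^{-1}$ gives
$E((YY^*)^2)\le2$.

Let $Y=U|Y|$ be the polar decomposition, and put
$W=U(|Y|-2^{-1/2})_+$. Then $\|Y-W\|\le2^{-1/2}$. The scalar inequality
$(s-2^{-1/2})_+\le s^2/\sqrt8$ shows that
\[
 W^*W\le\tfrac18(Y^*Y)^2,\qquad WW^*\le\tfrac18(YY^*)^2 .
\]
By Lemma \ref{bessel} we get $\tn{\hat W}\le\frac12$. If $T$ has the
same coefficients as $W$, then $Y-W+T$ has the coefficients $y$. Hence
$\kappa\le2^{-1/2}+\kappa/2$, that is, $\kappa\le\sqrt2$.
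\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{emb}:]
For $z\in\M$ put $Q_j(z)=\sum_k\hat z(j,k)e_k$. These maps are normal,
and $\|Q_j\|\le2^{-|j|/2}$ by Lemma \ref{bessel}. Thus $Q=\sum_jQ_j$ is a
normal map from $\M$ to $OH$. It is the pointwise limit of its partial
sums over finite sets of indices $(j,k)$. Lemmas \ref{sum} and
\ref{bessel} therefore give $\|Q\|_{cb}\le1+\sqrt2$.

Conversely, let $x\in M_r(OH_n)$ have norm less than one. Lemma
\ref{dec} provides a finitely supported $y$ with $\tn y\le\sqrt2$ and
$x_k=\sum_jy_{jk}$. By Lemma \ref{lift}, for every $\delta>0$ there is
$T\in M_r(\M)$ with $\hat T=y$ and $\|T\|\le2+\delta$. Then
$(id\ten Q)(T)=x$. Since $\bigcup_nOH_n$ is dense in $OH$, every
$\xi\in M_s(OH^*)=CB(OH,M_s)$ satisfies
\[
 \tfrac12\|\xi\|_{cb}\le\|\xi Q\|_{cb}\le(1+\sqrt2)\|\xi\|_{cb}.
\]
The middle term is the norm of $\xi Q$ in $M_s(\M_*)$. So
$\xi\mapsto\xi Q$ embeds $OH^*=OH$ in $\M_*$ with constant
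$2+2\sqrt2<5$.
\end{proof}

\section{The logarithmic inequality for maps of rank $n$}

Throughout this section $u:\B(H)\to OH_n$ is a complete contraction with
coordinate functionals $u_1,\dots,u_n$. For the dyadic norm there is an
inequality with no logarithm. Inequalities of this type go back to
\cite{PS}, see also \cite{P3}.

\begin{lemma}\label{little}
$\sum_\al\|u(y_\al)\|^2\le2\,\tn y^2$ for every family $y$ in $\B(H)$.
\end{lemma}

\begin{proof}[\bf Proof:]
We may assume that $y$ has finite support $F$. Equip $\M_F$ with the
scalar product $\langle a,b\rangle=\tr(d^{1/2}a^*d^{1/2}b)$. By
\eqref{comm} we have $\langle\ga_\al,z\rangle=\hat z(\al)$ for
$\al\in F$. In particular these $\ga_\al$ are orthonormal.

Let $T\in\B(H)\ten\M_F$ satisfy $\hat T=y$, and put
$S_i=(u_i\ten id)(T)\in\M_F$. Then $\hat S_i(\al)=u_i(y_\al)$, and
$\|S\|_{oh}\le\|T\|$ because $u$ is a complete contraction. Bessel's
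inequality, \eqref{phi} and $\tr(d)=1$ give
\[
 \sum_\al\|u(y_\al)\|^2\le\sum_i\langle S_i,S_i\rangle
 =\tr\big(d^{1/2}\,\Phi_S(d^{1/2})\big)\le\|S\|_{oh}^2\le\|T\|^2 .
\]
Take the infimum over $T$ and apply Lemma \ref{lift}.
\end{proof}

As in \cite{PS}, the logarithm now arises because only about $\ln n$
scales can contribute.

\begin{proof}[\bf Proof of Theorem \ref{log}:]
By homogeneity let $\|u\|_{cb}\le1$ and $\|x\|_{oh}<1$. Take $y$ from
Lemma \ref{dec}, and put $s_j=(\sum_k\|u(y_{jk})\|^2)^{1/2}$. Lemma
\ref{little} says that $\sum_js_j^2\le4$. For a unit vector
$(\theta_k)$ of scalars, \eqref{rc} and \eqref{decay} give
$\|\sum_k\theta_ky_{jk}\|^2\le2^{1-|j|}$. Since $\|u_i\|\le1$, this
implies $\sum_k|u_i(y_{jk})|^2\le2^{1-|j|}$. Summing over $i$, we get
$s_j^2\le n\,2^{1-|j|}$.

Let $L\ge0$ be the least integer with $2^L\ge n$. Then
\begin{align*}
 \Big(\sum_k\|u(x_k)\|^2\Big)^{1/2}
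 &\le\sum_{|j|\le L}s_j+\sum_{|j|>L}s_j
 \le2\sqrt{2L+1}+2\sqrt{2n}\sum_{j>L}2^{-j/2}\\
 &\le2\sqrt{2L+1}+4+2\sqrt2 .
\end{align*}
Finally $2L+1\le3+2\log_2n\le3(1+\ln n)$ and $2\sqrt3+4+2\sqrt2<11$.
\end{proof}

\begin{proof}[\bf Proof of the lower estimate in Theorem \ref{proj}:]
Let $P$ be a projection of $\B(H)$ onto $OH_n$. By \eqref{dual} the
family $e_1,\dots,e_n\in\B(H)$ has $\|e\|_{oh}=1$. Theorem \ref{log}
gives $\sqrt n\le11\sqrt{1+\ln n}\,\|P\|_{cb}$.
\end{proof}

The usual separation argument shows that the factor $1+\ln n$ in
Theorem \ref{forms} cannot be improved.

\begin{cor}
Every positive jcb form $B$ of rank $n$ on $\B(H)$ is majorized by a
form $\tilde B$ with $\|\tilde B\|_I\le K=121(1+\ln n)\|B\|_{jcb}$.
\end{cor}

\begin{proof}[\bf Proof:]
Let $\mathcal C$ be the cone of finite sums $\sum_k\bar x_k\ten x_k$. By
\eqref{jcb} and Theorem \ref{log} we have $B(s)\le K\|s\|_{\min}$ on
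$\mathcal C$. Hence
$p(\tau)=\inf_{s\in\mathcal C}(K\|\tau+s\|_{\min}-B(s))$ is finite and
sublinear on $\overline{\B(H)}\ten\B(H)$. Choose a complex linear
functional $\tilde B$ with $\operatorname{Re}\tilde B\le p$. The
inequality $p(\tau)\le K\|\tau\|_{\min}$ gives $\|\tilde B\|_I\le K$. The
inequality $p(-s)\le-B(s)$ for $s\in\mathcal C$ gives $B\le\tilde B$.
\end{proof}

\section{Complementation}

Nothing above depends on this section. Let
$d\mu(s)=ds/(\pi\sqrt{s(1-s)})$ on $(0,1)$. The auxiliary space of
\cite{J1} is
\[
 G=\Big(L_2^c\big(\tfrac{\mu}{s};\ell_2\big)\oplus_1
 L_2^r\big(\tfrac{\mu}{1-s};\ell_2\big)\Big)\Big/
 \{(f,g):f+g=0\text{ a.e.}\},
\]
where $c$ and $r$ indicate the column and the row structure.

\begin{prop}
$G$ is completely isomorphic to a completely complemented subspace of
the predual of a von Neumann algebra with QWEP.
\end{prop}

We quote two standard facts about the free group $\ff_\infty$ and its
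left regular representation $\lambda$. First, free generators $g_i$
satisfy
\begin{equation}\label{free}
 \Big\|\sum_iz_i\ten\lambda(g_i)\Big\|\le2\max\{\|z\|_c,\|z\|_r\}
\end{equation}
for every finite family $(z_i)$ of operators
\cite[Proposition 1.1]{HP}. Secondly, the group von Neumann algebra
$L(\ff_\infty)$ is QWEP, and QWEP passes to matrix amplifications and to
weak$^*$ closures of increasing unions. For these facts see \cite{W,K}
and \cite[sections 3 and 4]{O}. The elements $\ga_\al$ constructed below
are a substitute for the generalized circular elements used in
\cite{PS,P3}.

\begin{proof}[\bf Proof:]
Let $X$ be the space of scalar families on $\Lambda$ with
$\tn y<\infty$, equipped with the matrix norms $\tn{\cdot}$. The dual
$G^*$ consists of the pairs $(sh,(1-s)h)$, where $h=(h_k)$ is an
$\ell_2$-valued function. With $\rho(s)=\sqrt{(1-s)/s}$, the matrix norms
of $G^*$ are
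\[
 \max\Big\{\Big\|\int\rho\sum_kh_k^*h_k\,\frac{ds}\pi\Big\|^{1/2},\
 \Big\|\int\rho^{-1}\sum_kh_kh_k^*\,\frac{ds}\pi\Big\|^{1/2}\Big\}.
\]
On the interval $A_j=\{2^j\le\rho<2^{j+1}\}$ replace $\rho$ by $2^j$, and
expand $h$ in an orthonormal basis of $L_2(A_j,ds/\pi;\ell_2)$. This
shows that $G^*$ is $2$-completely isomorphic to $X$. Since $G$ is
reflexive, it suffices to treat $X^*$.

For $\al=(j,k)$ let $a_\al=2^{|j|+j}$ and $b_\al=2^{|j|-j}$. Give
$M_{a_\al+b_\al}$ the state with density
$d_\al=(2a_\al)^{-1}1_{a_\al}\oplus(2b_\al)^{-1}1_{b_\al}$. Let $\N$ be
the tensor product of all these algebras and of $L(\ff_\infty)$ with its
trace, and let $\varphi$ be the product state. By the facts quoted
above, $\N$ is QWEP. Let $(\eps_{\al i})_i$ be the matrix units of the
upper right $a_\al\times b_\al$ corner of the factor with index $\al$.
With distinct free generators $g_{\al i}$ we put
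\[
 \ga_\al=2^{(1-|j|)/2}\sum_i\eps_{\al i}\ten\lambda(g_{\al i}).
\]
The sum $\sum_i\eps_{\al i}^*\eps_{\al i}$ is $a_\al$ times a projection
of expectation $\frac12$, and $\sum_i\eps_{\al i}\eps_{\al i}^*$ is
$b_\al$ times a projection. Moreover
$d_\al\eps_{\al i}=t_\al^{-2}\eps_{\al i}d_\al$. Thus \eqref{sys} holds,
and by Lemma \ref{bessel} the normal map $Q:\N\to X$, $Q(z)=\hat z$, is a
complete contraction.

Now apply \eqref{free} to the operators
$2^{(1-|j|)/2}y_\al\ten\eps_{\al i}$. Since $2^{1-|j|}a_\al=2t_\al$ and
$2^{1-|j|}b_\al=2t_\al^{-1}$, we obtain
\[
 \Big\|\sum_\al y_\al\ten\ga_\al\Big\|\le2\sqrt2\,\tn y .
\]
So $V(y)=\sum_\al y_\al\ga_\al$ defines a completely bounded map
$X\to\N$ with $QV=id_X$. Passing to adjoints, we see that the identity
of $X^*$ factors through $\N_*$ with constant $2\sqrt2$.
\end{proof}

\medskip
\noindent 2020 Mathematics Subject Classification: 46L07, 47L25.

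\end{document}
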